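# PARAMETRIC INTEGRALS IN AN EXPONENTIAL O-MINIMAL STRUCTURE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Parametric integrals of functions definable in $\mathbb R_{\mathrm{an},\exp}$ belong piecewise to Denjoy's quasianalytic class, and this regularity is optimal. The o-minimal structure generated by that class and the exponential function defines its own parametric integrals on compact subsets of the cells of a finite partition.

## INTRODUCTION

Call a $C^\infty$ function $f$ on an open set $U\subseteq\mathbb R^n$ a **Denjoy function** if on each compact subset of $U$ it satisfies bounds
$$|\partial^\alpha f|\le C^{|\alpha|+1}\,\alpha!\,\big(\log(|\alpha|+2)\big)^{|\alpha|},\qquad \alpha\in\mathbb N^n .$$
These functions are quasianalytic [4]. Their restrictions to compact boxes generate an o-minimal expansion $\mathbb R_{\mathcal D}$ of $\mathbb R_{\mathrm{an}}$ [15], and its expansion $\mathbb R_{\mathcal D,\exp}$ by the exponential function is again o-minimal [8]. We prove a closure theorem for this structure.

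**Theorem A.** *Let $f:\mathbb R^m\times\mathbb R^d\to\mathbb R$ be definable in $\mathbb R_{\mathcal D,\exp}$, for instance in $\mathbb R_{\exp}$ or $\mathbb R_{\mathrm{an},\exp}$. Then the set $X$ of all $x$ for which $f(x,\cdot)$ is integrable has a finite partition into definable cells, on each of which*
$$F(x):=\int_{\mathbb R^d}f(x,t)\,dt$$
*is a Denjoy function. In particular, the restriction of $F$ to any compact definable subset of one of these cells is definable in $\mathbb R_{\mathcal D,\exp}$.*

(A cell is identified here with an open cell by a coordinate projection.) Thus on each cell $F$ is determined by its Taylor series at one point, and its level sets are locally those of a function definable in a polynomially bounded o-minimal structure. If $m=1$, the isolated zeros of $F$ have only finitely many accumulation points.

The Denjoy class is forced already by $\mathbb R_{\exp}$.

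**Theorem B.** *For $0<\alpha<1$ and $|r|<1/4$ put*
$$G(\alpha,r):=\int_0^1\frac{dt}{1-r\exp\big(-(\log(1/t))^\alpha\big)} .$$
*For every $a\in(0,1)$ and every compact interval $J\subseteq(-1/4,1/4)$ of positive length,*
$$\limsup_{j\to\infty}\ \frac1{\log j}\,\sup_{r\in J}\left|\frac{\partial_\alpha^jG(a,r)}{j!}\right|^{1/j}>0 .$$
*So $G$ is nowhere analytic, and in Theorem A the logarithm defining the Denjoy class cannot be replaced by any function of slower growth.*

**Corollary.** *No o-minimal expansion of the real field with analytic cell decomposition is closed under parametric integration. The Pfaffian closure of such a structure does not define $G$ on any nonempty open set.*

The proof of Theorem A proceeds by approximation. Given a large number $N$, we parametrize the fibers of a definable family so that, up to an error of about $e^{-N}$, their points depend holomorphically on $x$ in polydiscs of radius $c/\log N$. The parametrization changes with $N$, which is treated as one more variable. Section 1 contains a preparation theorem for $\mathbb R_{\mathcal D}$, and Section 2 lists operations that preserve the required holomorphic dependence. Section 3 shows that every definable function bounded by a power of $N$ can be built locally from these operations. Section 4 constructs the parametrizations, and Section 5 deduces Theorem A by means of Riemann sums. Theorem B is proved in Section 6.

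The problem comes from Speissegger's theorem [16] that the Pfaffian closure of an o-minimal structure is o-minimal. That theorem provides antiderivatives of definable functions of one variable. It does not provide integrals with parameters, since these need not satisfy a Pfaffian equation in the parameter directions. For globally subanalytic integrands, the work of Lion and Rolin [12], Comte, Lion and Rolin [3] and Cluckers and Miller [2] shows that the integrals are definable in $\mathbb R_{\mathrm{an},\exp}$; see Kaiser [10] for the general question. Every structure closed under integration defines the exponential function, so exponential integrands cannot be avoided. Van den Dries, Macintyre and Marker [7] showed that their integrals leave $\mathbb R_{\mathrm{an},\exp}$. Particular ones, such as the Gamma function, are definable in larger o-minimal structures [8]. I know of no earlier quasianalyticity or local definability theorem covering all integrands definable in $\mathbb R_{\exp}$.

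Several ingredients are borrowed. The logarithmic scales of Section 3 and the form of Proposition 1.3 come from Lion and Rolin [11], and the method of adjoining exponentials one at a time comes from [6]. Lemma 1.2 is a version of the rectilinearization in [14, 15], and Lemma 1.4 is an approximation criterion of classical Bernstein type. Denjoy classes also arise from iterated exponentials in Écalle's theory of cohesive functions [9].

Theorem A falls short of the full closure problem, because it gives no finiteness statement as $x$ approaches the frontier of a cell. Whether some o-minimal structure defines all these integrals on their whole domains remains open. By the corollary, such a structure cannot have analytic cell decomposition.

**Conventions.** Unless otherwise stated, "definable" means definable in $\mathbb R_{\mathcal D,\exp}$ with real parameters. We put $I:=(0,1)$, use the maximum norm, and write $\Delta(x,r)\subseteq\mathbb C^m$ for the open polydisc with center $x$ and radius $r$. The letter $C$ stands for positive real constants that may change from line to line. A **band** is a cell whose fibers in the last variable are open intervals.

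We fix a $(2^{\aleph_0})^+$-saturated elementary extension $\mathcal M$ of $\mathbb R_{\mathcal D,\exp}$. For $a,b\in\mathcal M$ we write $a\preceq b$ if $|a|\le C|b|$ for some real $C$. We write $a\prec b$ if $b\not\preceq a$, and $a\asymp b$ if $a\preceq b\preceq a$. The corresponding valuation is $v$. An element $a$ is **bounded** if $a\preceq1$ and **infinitesimal** if $a\prec1$.

A **$\mathcal D$-field** is a subset of $\mathcal M$ that contains $\mathbb R$ and is closed under the functions definable in $\mathbb R_{\mathcal D}$. We write $E\langle y\rangle$ for the $\mathcal D$-field generated by $E$ and $y$. A **model** is an elementary substructure of $\mathcal M$ containing $\mathbb R$.

## 1. Generalities on Denjoy Functions

Let $\mathcal D_n$ be the ring of germs of Denjoy functions at $0\in\mathbb R^n$. Such a germ can be evaluated at any tuple of infinitesimals. It is a **unit** if it does not vanish at $0$.

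**1.1. Facts.** We use the following known results.

(F1) Denjoy functions include the analytic ones, and are closed under composition, differentiation and implicit functions. A germ with zero Taylor series is zero. A germ vanishing on $\{z_i=0\}$ is divisible by $z_i$ in $\mathcal D_n$. See [1, 15].

(F2) The structure $\mathbb R_{\mathcal D}$ is o-minimal and polynomially bounded, with field of exponents $\mathbb Q$ [15].

(F3) Form terms from real constants, the field operations, roots and restricted Denjoy functions. Every set definable in $\mathbb R_{\mathcal D}$ is a boolean combination of sign conditions on terms, and every function definable in $\mathbb R_{\mathcal D}$ is piecewise given by terms [14].

(F4) If $g\in\mathcal D_n$ is nonzero, there is a proper surjective Denjoy map from a Denjoy manifold onto a neighbourhood of $0$, such that the pullback of $g$ is a monomial times a unit in suitable local coordinates at each point [1].

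(F5) Let $E$ be a $\mathcal D$-field and $y\notin E$. If $v(y)\notin vE$, then $vE\langle y\rangle=vE\oplus\mathbb Qv(y)$ [5]. Call $y$ **immediate** over $E$ if $v(y-c)\in vE$ for all $c\in E$. In that case $vE\langle y\rangle=vE$ [8, Section 9].

(F6) The structure $\mathbb R_{\mathcal D,\exp}$ is o-minimal. Its definable functions are piecewise compositions of $\exp$, $\log$ and functions definable in $\mathbb R_{\mathcal D}$ [8, Theorem B].

By (F6), a $\mathcal D$-field closed under $\exp$ and $\log$ is a model. By (F3), (F6) and induction on terms, every definable function on $\mathbb R^m$ is a Denjoy function on a definable dense open set.

All residue fields here are $\mathbb R$. So if $y$ is immediate over $E$ and $c\in E$, there is $c'\in E$ with $y-c'\prec y-c$. Subtracting from $c'$ an element of $E$ close to $2|y-c'|$, we can also arrange that $c'<y$.

A function on a small quadrant $(0,\epsilon)^n$ is **normal** if it is zero or equals $z^\gamma U(z)$, with $\gamma\in\mathbb Z^n$ and $U\in\mathcal D_n$ a unit. A normal function has constant sign near $0$. If it is nonzero and bounded, then $\gamma\in\mathbb N^n$.

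**1.2. Lemma.** *Let $E$ be a $\mathcal D$-field, let $S$ be definable in $\mathbb R_{\mathcal D}$, and let $b\in E^m$ be a point of $S$. There are a tuple $z\in E^n$ of positive infinitesimals and a map $\beta$ with normal components, such that $\beta(z)=b$ and $\beta$ sends a small quadrant into $S$.*

*Proof.* Each coordinate of $b$ has the form $r$, $r\pm z_i$ or $\pm1/z_i$, with $r$ real and $z_i$ a positive infinitesimal. This gives $z$ and $\beta$ with all properties but the last. We shall make substitutions $z=\pi(z')$, where $z'$ is again a tuple of positive infinitesimals in $E$, and the components of $\pi$ are positive normal germs vanishing at $0$. These substitutions preserve normality.

Any nonzero $g\in\mathcal D_n$ can be made normal in this way. Apply (F4) to the product of $g$ and the coordinates. By properness, $z$ has a preimage infinitely close to a real point. Since $E$ is an elementary substructure for the language of $\mathbb R_{\mathcal D}$, we can choose this preimage with local coordinates $z'$ in $E$. By (F1) and unique factorization of formal power series, each factor of the product is a monomial times a unit in these coordinates. Now set to zero the variables whose values are zero, and change the signs of those whose values are negative.

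By induction, any finite set of terms composed with $\beta$ can be made normal. Products and inverses need no substitution. A sum of normal functions is a germ divided by a monomial. For a $p$th root, substitute $z_i=(z_i')^p$. For a function $\Phi$ restricted to $[-1,1]^k$ and normal arguments $g_i$, first make all $1\pm g_i$ normal. Then on a small quadrant either $\Phi(g)$ is zero, or all $g_i$ are bounded and $\Phi(g)$ is a germ in $\mathcal D_n$.

Apply this to the terms describing $S$ in (F3). Their signs on a small quadrant are then the same as at $z$. $\square$

**1.3. Proposition.** *Let $E$ be a $\mathcal D$-field, $y\notin E$ and $0\ne f\in E\langle y\rangle$.*

*(i) If $y>0$ and $v(y)\notin vE$, then $f=ay^qU(\omega)$, where $a\in E$, $q\in\mathbb Q$, $U$ is a unit, and $\omega$ is a tuple of infinitesimals of the form $a_iy^{q_i}$ with $a_i\in E$ and $q_i\in\mathbb Q$.*

*(ii) If $y$ is immediate over $E$, then $f=aU(\omega)$, where $a\in E$, $U$ is a unit, and $\omega$ is a tuple of infinitesimals in $E+Ey$.*

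*Proof.* Let $P$ consist of $0$ and the elements of the stated form. It contains $E$ and $y$, and is closed under products, inverses and roots. A bounded element of $P$ has the form $\Phi(\omega)$, with $\Phi$ a Denjoy germ and $\omega$ as in the statement. The same is therefore true of a restricted Denjoy function evaluated at elements of $P$, and of a sum of two elements of $P$ divided by the larger one in absolute value. By (F3), it suffices to prove that every nonzero $f=\Phi(\omega)$ lies in $P$.

(i) Replacing $y$ by $1/y$ if necessary, assume $y<1$. By (F5) there are $a$ and $q$ with $1/2<f/(ay^q)<2$. These inequalities and the inequalities $|\omega_i|\le1$ remain true when $y$ ranges over an interval $(c_1,c_2)\ni y$, with $c_1,c_2\in E$ and $0\le c_1<c_2\le1$. Let $p$ be a common denominator of $q$ and the $q_i$, and put
$$Y:=(y/c_2)^{1/p},\qquad Z:=(c_1/y)^{1/p},\qquad e:=YZ\in E .$$
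Both $Y$ and $Z$ are infinitesimal, as $v(y)\notin vE$. Each $\omega_i$ is a bounded element of $E$ times a nonnegative integer power of $Y$ or of $Z$. Hence $f=\Phi_1(b,Y,Z)$ for a Denjoy germ $\Phi_1$ and a tuple $b$ of infinitesimals in $E$. Write $ay^q=a'Y^k$ with $a'\in E$ and $k\in\mathbb Z$. For a small real $\epsilon>0$, the tuple $(b,e,a')$ has the following property, which is definable in $\mathbb R_{\mathcal D}$:

$(*)$ $|b|\le\epsilon$, $0\le e\le1$, $a'\ne0$, and $\ \dfrac12<\dfrac{\Phi_1(b,s,e/s)}{a's^k}<2\ $ whenever $0<s<\epsilon$ and $e/s<\epsilon$.

By Lemma 1.2, we can write $b$, $e$ and $a'$ as normal functions of a tuple $z$ in $E$, so that $(*)$ holds on a whole quadrant. The functions giving $b$ and $e$ are germs vanishing at $0$.

If $e=0$, put $\omega':=(z,Y)$. Otherwise $e=z^\gamma u(z)$ with $u$ a unit, and $z^\gamma\prec Y\prec1$. Pass from $1$ to $z^\gamma$ by multiplying by one variable at a time. Since $v(Y)\notin vE$, we find $\delta$ and $i$ such that $z^\delta z_i$ divides $z^\gamma$ and $z^\delta z_i\prec Y\prec z^\delta$. Let $\omega'$ consist of the $z_j$ with $j\ne i$, together with
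$$Y_1:=Y/z^\delta,\qquad Z_1:=z^\delta z_i/Y .$$
Then $z_i=Y_1Z_1$, $Y=z^\delta Y_1$ and $Z=u(z)\,\big(z^\gamma/(z^\delta z_i)\big)\,Z_1$.

In both cases, substitution turns $\Phi_1$ into a Denjoy germ $\Phi_2$ in the variables $\omega'$. By $(*)$, on a small quadrant $|\Phi_2|$ lies between two positive multiples of a monomial $(\omega')^\kappa$ with integer exponents. These exponents are nonnegative, because $\Phi_2$ is bounded. If $\kappa_j>0$, then $\Phi_2$ vanishes on a quadrant of the hyperplane $\omega'_j=0$, so it is divisible by $\omega'_j$ by (F1). Repeated division gives $\Phi_2=(\omega')^\kappa U$, and the lower bound shows that $U$ is a unit. So $f\in P$.

(ii) By (F5) there is $a\in E$ with $1/2<f/a<2$. Choose a bounded interval $(c_1,c_2)\ni y$ with endpoints in $E$, on which this inequality and $|\omega_i|\le1$ persist. Since $y$ is immediate, we can increase $c_1$ until $Y:=(y-c_1)/(c_2-c_1)$ is infinitesimal. Each $\omega_i$ is an affine function of $Y$ with bounded coefficients in $E$. Now argue as above with $Z=e=k=0$. $\square$

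We shall recognize Denjoy functions by holomorphic approximation. The following estimate is obtained by distinguishing $u\le(j+2)^2$ from $u>(j+2)^2$: for each $\delta>0$,
$$(1.1)\qquad \sup_{u\ge1}\ e^{-\delta u}(1+\log u)^j\le C^{j+1}\big(\log(j+2)\big)^j .$$

**1.4. Lemma.** *Let $V$ be a real function defined near the closure of an open ball $B\subseteq\mathbb R^m$, and let $c,\delta,C,N_0>0$. Suppose that for every $x_0\in B$ and every integer $N\ge N_0$ there is a holomorphic function $P_N$ on $\Delta(x_0,c/\log N)$ with $|P_N|\le Ce^N$, such that $|P_N-V|\le Ce^{-\delta N}$ at real points. Then $V$ is a Denjoy function on $B$.*

*Proof.* We may take $N_0$ to be an integer $\ge3$. Fix $x_0$; all constants below are independent of it. Put $Q_{N_0}:=P_{N_0}$ and $Q_N:=P_N-P_{N-1}$ for $N>N_0$. Then $|Q_N|\le Ce^N$ on the polydisc, and $|Q_N|\le Ce^{-\delta N}$ at its real points. Apply the two-constants theorem to half-discs, in one variable after another. It gives $c'>0$ such that
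$$|Q_N|\le Ce^{-\delta N/2}\quad\text{on }\Delta(x_0,\rho_N),\qquad\text{where }\rho_N:=c'/\log N .$$
By Cauchy's inequalities and (1.1), the numbers $a_\alpha(x_0):=\sum_N\partial^\alpha Q_N(x_0)/\alpha!$ satisfy
$$|a_\alpha(x_0)|\le C^{|\alpha|+1}\big(\log(|\alpha|+2)\big)^{|\alpha|}.$$

Let $k\ge1$, let $x$ be real with $0<h:=|x-x_0|\le\rho_{N_0}/2$, and let $n$ be maximal with $\rho_n\ge2h$. For $N\le n$, the Taylor remainder of order $k$ of $Q_N$ at $x$ is at most $C_k(h/\rho_N)^ke^{-\delta N/2}$. For $N>n$, the Taylor polynomial of degree less than $k$ obeys the same bound. So does $(V-P_n)(x)$, with $N=n+1$. Summation gives
$$\Big|V(x)-\sum_{|\alpha|<k}a_\alpha(x_0)(x-x_0)^\alpha\Big|\le C_k|x-x_0|^k .$$
This estimate is uniform in $x_0$. Comparing it at two nearby centers shows that the $a_\alpha$ satisfy Whitney's compatibility conditions. Hence $V$ is $C^\infty$ and $\partial^\alpha V=\alpha!\,a_\alpha$. $\square$

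## 2. Regular Families

Let $B\subseteq\mathbb R^m$ be an open ball, and let $\Xi$ be a set equipped with a function $N:\Xi\to[3,\infty)$. We write $\ell:=\log N$ and, for real $p$,
$$w(p):=(1+|p|)\,\min\Big\{1,\ \frac{1+|p|}{\ell}\Big\}.$$
Note that $(1+|p|)/\ell\le w(p)\le(1+|p|)^2/\ell$, that $w$ increases with $|p|$, and that
$$(2.1)\qquad \theta^2w(p)\le w(\theta p)\quad\text{for }0<\theta\le1 .$$

**2.1. Definition.** A function $g:B\times\Xi\to\mathbb R$ is **regular** if there are constants $c,k>0$ such that $|g|\le N^k$ and the following holds. For every $(x_0,\xi)\in B\times\Xi$, with $g_0:=g(x_0,\xi)$, there is a holomorphic function $\tilde g$ on $\Delta:=\Delta(x_0,c/\ell)$ satisfying
$$\tilde g(x_0)=g_0,\qquad|\tilde g-g_0|\le k\,w(g_0)\ \text{ on }\Delta,\qquad|\tilde g-g(\cdot,\xi)|\le N^ke^{-N}\ \text{ on }\Delta\cap B .$$
We call $\tilde g$ an **approximant**, and $\sup_\Delta|\tilde g-g_0|$ its **oscillation**.

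*Remark.* By the Schwarz lemma, decreasing $c$ makes the oscillation at most $\epsilon w(g_0)$, for any prescribed $\epsilon>0$. For $N$ in a bounded range the constant approximant works, so we may always assume that $N$ is large.

The coordinates of $x$ are regular. Constant approximants show that $g$ is regular if $|g|\le e^{-N}$, and also if $g$ is independent of $x$ and bounded by a power of $N$.

**2.2. Lemma.** *Let $g,u,g_1,\dots,g_p$ be regular. In each of the following statements, assume that the hypotheses hold throughout $B\times\Xi$.*

*(a) If $|g_1|+|g_2|\le C|g_1+g_2|$, then $g_1+g_2$ is regular.*

*(b) If $1/C\le|u|\le C$, then $gu$ is regular.*

*(c) If $(g_1,\dots,g_p)$ takes values in a compact box near which $\Phi$ is a Denjoy function, then $\Phi(g_1,\dots,g_p)$ is regular.*

*(d) If $g\le0$, then $e^g$ is regular.*

*(e) If $0\le g\le C\ell$ and $g/\ell$ is also regular, then $e^g$ is regular.*

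*Proof.* For (a) add the approximants, and for (b) multiply them. In (b) the oscillation is at most $Cw(g_0)+C|g_0|/\ell\le Cw(g_0)$. In both cases (2.1) gives the required bound.

(c) Let $T$ be the Taylor polynomial of degree $n:=\lceil N\rceil$ of $\Phi$ at the point $p_0:=(g_1,\dots,g_p)(x_0,\xi)$. We have $\log(n+3)\le C\ell$. So for a small fixed $\epsilon>0$, on $\Delta(p_0,2\epsilon/\ell)$,
$$|\nabla T|\le\sum_{j=1}^nC^{j+1}\big(\log(j+2)\big)^j(2\epsilon/\ell)^{j-1}\le C .$$
At the real points of this polydisc that lie in the box, Taylor's formula gives $|\Phi-T|\le C(C\epsilon)^{n+1}\le Ce^{-N}$. Choose approximants $\tilde g_i$ of oscillation at most $\epsilon/\ell$. For large $N$, the values of $(g_1,\dots,g_p)$ on $\Delta\cap B$ also lie in $\Delta(p_0,2\epsilon/\ell)$. Hence $T(\tilde g_1,\dots,\tilde g_p)$ is an approximant of oscillation at most $C/\ell$.

(d) Choose $\tilde g$ of oscillation at most $w(g_0)/2$. Then $\operatorname{Re}\tilde g\le(1-|g_0|)/2$. So the oscillation of $e^{\tilde g}$ is at most
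$$e^{(1-|g_0|)/2}(1+|g_0|)^2/\ell\le C/\ell,$$
and $|e^{\tilde g}-e^g|\le C|\tilde g-g|$.

(e) At each $(x_0,\xi)$ take either an approximant of $g$, or $\ell$ times an approximant of the bounded function $g/\ell$, whichever oscillates less. The oscillation of the resulting $\tilde g$ is at most $C\min\{1,(1+g_0)^2/\ell\}$. That of $e^{\tilde g}$ is then at most
$$Ce^{g_0}\min\{1,e^{g_0}/\ell\}\le Cw(e^{g_0}),$$
and $|e^{\tilde g}-e^g|\le N^C|\tilde g-g|$. $\square$

The next lemma parametrizes an interval whose endpoints move. We let $\tau$ range over $I$, and use $\Xi\times I$ in place of $\Xi$.

**2.3. Lemma.** *Let $a_1<a_2$ be functions on $B\times\Xi$.*

*(i) If $a_1$ and $a_2$ are bounded and regular, then $y:=(1-\tau)a_1+\tau a_2$ is regular.*

*(ii) Suppose $a_1\ge1$, and put $h:=1+a_2-a_1$. If $a_1-1$, $(a_1-1)/\ell$, $h$ and $h/\ell$ are regular, then so are $y$ and $y/\ell$, where*
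$$y:=a_1-1+\frac{h}{\tau+(1-\tau)h}.$$

*In both cases $\tau\mapsto y$ is an increasing homeomorphism of $I$ onto $(a_1,a_2)$.*

*Proof.* Only the regularity in (ii) needs an argument. Put $\phi(z):=z/(\tau+(1-\tau)z)$, and let $\lambda$ be $1$ or $\ell$. By Lemma 2.2(a), it is enough to show that $\phi(h)/\lambda$ is regular.

Let $\tilde h$ be $\lambda$ times an approximant of $h/\lambda$, chosen so that $|\tilde h-h_0|\le\frac18\lambda w(h_0/\lambda)$. If $h_0\ge\lambda$, then $\lambda w(h_0/\lambda)\le2h_0$. Otherwise $\lambda=\ell$, and $\lambda w(h_0/\lambda)\le4\le4h_0$. In either case $|\tilde h-h_0|\le h_0/2$.

Put $\theta:=\phi(h_0)/h_0\le1$. For $|z-h_0|\le h_0/2$ we have $|\tau+(1-\tau)z|\ge1/(2\theta)$, and so $|\phi'(z)|\le4\theta^2$. By (2.1), the oscillation of $\phi(\tilde h)/\lambda$ is at most
$$\theta^2w(h_0/\lambda)\le w\big(\phi(h_0)/\lambda\big).$$
Finally, $|\phi'|\le4$ on the half-plane $\operatorname{Re}z\ge1/2$, which gives the error bound at real points. $\square$

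## 3. Simple Extensions

Throughout this section $K$ is a model, $t\in\mathcal M\setminus K$, and $L$ is the model generated by $K$ and $t$.

**3.1. Definition.** Put $\sigma_0:=t$. Suppose $\sigma_j\notin K$ has been defined. If it is immediate over $K$, stop. Otherwise choose $\theta_j\in K$ with $v(\sigma_j-\theta_j)\notin vK$, and put
$$y_j:=|\sigma_j-\theta_j|,\qquad\sigma_{j+1}:=\log y_j .$$
Each $\sigma_j$ generates the model $L$ over $K$.

If the process stops at $\sigma_j$, we speak of the **finite case** and put $E_0:=K\langle\sigma_j\rangle$. In the **infinite case** we put $E_0:=\bigcup_rK\langle y_0,\dots,y_r\rangle$, and call the elements $a\,y_0^{q_0}\cdots y_r^{q_r}$, with $a\in K^\times$ and $q_j\in\mathbb Q$, **monomials**.

**3.2. Lemma.** *(1) In the infinite case, $y_1\succ y_2\succ\cdots\succ1$, and the $v(y_j)$, $j\ge0$, are $\mathbb Q$-linearly independent over $vK$. For a monomial $\mathfrak m$ as above,*
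$$(3.1)\qquad\log|\mathfrak m|=\theta+\sum_j\pm q_jy_{j+1}\qquad\text{with }\theta\in K,$$
*and the nonzero terms on the right have distinct valuations. Each nonzero element of $E_0$ has the form $\mathfrak mU(\omega)$, with $\mathfrak m$ a monomial, $U$ a unit and $\omega$ a tuple of infinitesimal monomials.*

*(2) In both cases, $L$ is the union of a continuous chain $(E_\lambda)$ of $\mathcal D$-fields closed under $\log$ and starting with $E_0$, such that $E_{\lambda+1}=E_\lambda\langle e^\mu\rangle$ for some $\mu\in E_\lambda$ with $v(e^\mu)\notin vE_\lambda$.*

*Proof.* (1) If $y_{j+1}\preceq1$, then $y_j\asymp e^{\theta_{j+1}}$, contrary to the choice of $y_j$. So $y_{j+1}\succ1$. The two terms of $\sigma_{j+1}=\theta_{j+1}\pm y_{j+1}$ have different valuations. For $j\ge1$ this gives $y_{j+1}\preceq\log y_j\prec y_j$.

Formula (3.1) and the assertion about its terms follow, since $v(y_{j+1})\notin vK$. In particular, $\log|\mathfrak m|$ is unbounded unless all $q_j$ vanish, which proves the independence. The last assertion follows by applying Proposition 1.3(i) to $y_0,y_1,\dots$ in turn.

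(2) Every $\mathcal D$-field contains the exponentials of its bounded elements and the logarithms of its positive elements $\asymp1$. So $E_0$ is closed under $\log$, by (1) or by Proposition 1.3(ii).

Suppose $E_\lambda$ is closed under $\log$, $\mu\in E_\lambda$ and $e^\mu\notin E_\lambda$. If $e^\mu\asymp a$ for some positive $a\in E_\lambda$, then $\mu-\log a$ is bounded and $e^\mu\in E_\lambda$, a contradiction. Hence $v(e^\mu)\notin vE_\lambda$, and $E_\lambda\langle e^\mu\rangle$ is closed under $\log$ by Proposition 1.3(i). Continue in this way, taking unions at limit stages. The process ends with a model, which is $L$. $\square$

Now let $N\in L$ with $N\ge3$, and put $\ell:=\log N$. An element $g\in L$ is **moderate** if $|g|\le N^k$ for some $k\in\mathbb N$. The next definition mirrors Lemma 2.2.

**3.3. Definition.** Let $S$ be a set of moderate elements. We denote by $[S]$ the smallest subset of $L$ that contains $S$, the moderate elements of $K$ and all $g\in L$ with $|g|\le e^{-N}$, and that is closed under the following operations:

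(a) form $g_1+g_2$, provided $|g_1|+|g_2|\preceq g_1+g_2$;

(b) form $gu$, provided $u\asymp1$;

(c) form $\Phi(g_1,\dots,g_p)$, provided the $g_i$ are bounded and $\Phi$ is a Denjoy function near the standard part of $(g_1,\dots,g_p)$;

(d) form $e^g$, provided $g\le0$;

(e) form $e^g$ from the two elements $g$ and $g/\ell$, provided $0\le g\preceq\ell$.

Thus each element of $[S]$ has a finite **construction** from $S$.

**3.4. Proposition.** *Let $g_1,\dots,g_p\in L$ be moderate.*

*(1) If $N\in K$, there is $\sigma\in L\setminus K$ such that either*

*(i) $\sigma$ is bounded and all $g_i$ lie in $[\sigma]$, or*

*(ii) $\sigma>1$ is moderate and all $g_i$ lie in $[\sigma,\sigma/\ell]$.*

*(2) If $t=N>K$, then all $g_i$ lie in $[S]$, where $S$ is the set of moderate elements*
$$a\,N^{q_0}(\log N)^{q_1}(\log\log N)^{q_2}\cdots$$
*with $a\in K^\times$ and finitely many nonzero rational exponents.*

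*Proof.* In each case we define a set $\mathcal G$, which is a directed union of sets $[S]$ of the permitted kind. We first show that $\mathcal G$ contains the moderate elements of $E_0$.

**Case (1), finite.** Say $E_0=K\langle\sigma_j\rangle$. Let $\mathcal G$ be the union of the sets $[\sigma]$, where $\sigma$ ranges over the bounded elements of $(K+K\sigma_j)\setminus K$. Of two such elements, the one whose slope is smaller in absolute value is an affine function of the other, with bounded coefficients in $K$. So the union is directed, by (c). It contains the moderate elements of $E_0$ by Proposition 1.3(ii).

**Case (1), infinite.** We claim that a moderate monomial $\mathfrak m=a\prod y_j^{q_j}$ has a construction from those $y_{j+1}$ and $y_{j+1}/\ell$ for which $q_j\ne0$ and $y_{j+1}$ is moderate.

Put $\nu:=\log|\mathfrak m|$, so that $\nu\le k\ell$ for some $k$. If $\nu\le-N$, there is nothing to prove. Otherwise $\nu$ is moderate. Since the terms of (3.1) have distinct valuations, each of them is moderate, and (a) and (b) construct both $\nu$ and $\nu/\ell$. Now apply (d) or (e), and then (b) for the sign. This proves the claim.

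In particular, if $r\ge1$ and $y_r$ is moderate, then $y_r$ and $y_r/\ell$ lie in $[y_{r+1},y_{r+1}/\ell]$. Let $\mathcal G$ be the increasing union of the sets $[y_r,y_r/\ell]$ over these $r$. If there are no such $r$, let $\mathcal G:=[\sigma]$ for any bounded $\sigma\in L\setminus K$. By the claim, $\mathcal G$ contains all moderate monomials. By Lemma 3.2(1), it contains all moderate elements of $E_0$.

**Case (2).** All iterated logarithms of $N$ exceed $K$. So we are in the infinite case and can take every $\theta_j$ to be $0$. Then $S$ is the set of moderate monomials, and $\mathcal G:=[S]$ contains the moderate elements of $E_0$.

In all cases $\ell\in E_0$. We finish by showing inductively that $\mathcal G$ contains the moderate elements of each $E_\lambda$. Limit stages are trivial. Let $E_{\lambda+1}=E_\lambda\langle y\rangle$, with $y=e^\mu$ as in Lemma 3.2(2).

A nonzero moderate element $ay^q$ with $a\in E_\lambda$ equals $\pm e^\nu$ for some $\nu\in E_\lambda$. Either $\nu\le-N$, or $\nu$ and $\nu/\ell$ are moderate elements of $E_\lambda$ and hence belong to $\mathcal G$. In both cases $ay^q\in\mathcal G$. By Proposition 1.3(i) and the operations (b) and (c), all moderate elements of $E_{\lambda+1}$ belong to $\mathcal G$. $\square$

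The last lemma of this section serves only to handle unbounded integrals. We identify $L$ with the field of germs at $t$ of $K$-definable functions, so that we can differentiate with respect to any element of $L\setminus K$.

**3.5. Lemma.** *For every nonzero $f\in L$ there is $T\in L$ with $dT/dt\asymp f$.*

*Proof.* Let $\sigma$ be one of the $\sigma_j$, put $h:=f\,dt/d\sigma$, and let a prime denote $d/d\sigma$. We need $T$ with $T'\asymp h$. If $h'=0$, take $T:=h\sigma$. Otherwise put $g:=h/h'$. If $|g'|\le1/2$, take $T:=hg$, whose derivative is $h(1+g')$. So we may assume that $|g'|>1/2$, for every choice of $j$.

On some interval $(c_1,c_2)\ni\sigma$ with endpoints in $K\cup\{\pm\infty\}$, the function $g$ is $C^1$, has no zero and satisfies $|g'|>1/2$. By the mean value theorem, $g\succeq\sigma-c$ for a finite endpoint $c$.

In the finite case, take $\sigma$ immediate and choose $c'\in K$ with $\sigma-c'\prec\sigma-c$. Then $T:=h\cdot(\sigma-c')$ satisfies $T'=h\big(1+(\sigma-c')/g\big)\asymp h$.

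In the infinite case we derive a contradiction. Let $\kappa_r$ be the value of $1/g$ for $\sigma=\sigma_{r+1}$. Since $\sigma_{r+1}-c\succeq y_{r+1}\succ1$ for all $c\in K$, we have $\kappa_r\prec1$ for all $r$. From $d\sigma_{r+1}/d\sigma_{r+2}=\pm y_{r+1}$ we obtain $\kappa_{r+1}=1\pm y_{r+1}\kappa_r$. It follows that there are $s_r\in K\langle y_0,\dots,y_r\rangle$ such that $\kappa:=\kappa_0$ satisfies
$$(3.2)\qquad\kappa-s_r\asymp(y_1\cdots y_{r+1})^{-1}\quad\text{for all }r .$$

No element of $E_0$ satisfies (3.2), by (F5) and the independence in Lemma 3.2(1). So there is $\lambda$ such that $E_{\lambda+1}$ contains a solution $\kappa$ of (3.2) and $E_\lambda$ contains none. Let $c\in E_\lambda$. As $c$ is not a solution, $\kappa-c\succeq\kappa-s_r$ for some $r$. Then $\kappa-c\succ\kappa-s_{r+1}$, and so $\kappa-c\asymp s_{r+1}-c$. Thus $\kappa$ is immediate over $E_\lambda$. But $E_\lambda\langle\kappa\rangle=E_{\lambda+1}$ by the exchange property, and $vE_{\lambda+1}\ne vE_\lambda$. This contradicts (F5). $\square$

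## 4. Regular Charts

Put $W_d:=\mathbb R^m\times[3,\infty)\times I^d$, with coordinates $(x,N,t)$.

**4.1. Definition.** Let $B\subseteq\mathbb R^m$ be an open ball and $N_0\ge3$. A **chart** over $(B,N_0)$ is a definable map
$$\Psi:B\times[N_0,\infty)\times I^d\longrightarrow W_d,\qquad\Psi(x,N,\tau)=(x,N,\psi_1,\dots,\psi_d),$$
such that each $\psi_i$ depends only on $x,N,\tau_1,\dots,\tau_i$, and is continuous and strictly increasing in $\tau_i$. Regularity of functions on the domain of $\Psi$ refers to $\Xi=[N_0,\infty)\times I^d$.

**4.2. Theorem.** *Let $\mathcal P$ be a finite definable partition of $W_d$, and let $g_1,\dots,g_p$ be definable functions on $W_d$ bounded in absolute value by a power of $N$. Then there is a definable dense open set $U\subseteq\mathbb R^m$ with the following property. For each point of $U$ there are a ball $B$ around it, a number $N_0$ and finitely many charts over $(B,N_0)$, such that*

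*(1) over each $(x,N)\in B\times[N_0,\infty)$, the images of the charts are disjoint and cover $I^d$ up to a null set;*

*(2) each chart maps into a single member of $\mathcal P$;*

*(3) $g_i\circ\Psi$ is regular for every $i$ and every chart $\Psi$.*

*Proof.* We use the following observation. Suppose the elements occurring in a construction are written as values of definable functions at a point of $\mathcal M^n$. The validity of the construction is then expressed by finitely many equations and inequalities between these functions, with real constants. In a step of type (c), we require the arguments to lie in a fixed compact real box near which $\Phi$ is a Denjoy function. These conditions describe a definable set containing the point; we say that the construction is **valid** on it. Suppose a chart maps into this set and makes the initial elements of the construction regular. Then, by Lemma 2.2, it makes all elements of the construction regular.

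We proceed by induction on $d$.

**Case $d=0$.** Let $x\in\mathcal M^m$, let $K$ be the model generated by $x$, and take $N>K$. Proposition 3.4(2) gives a construction of the $g_i(x,N)$. Each initial element is either bounded by $e^{-N}$, or has the form $a(x)h(N)$, where $a$ is definable, $a(x)\ne0$, and $h$ is a product of powers of $N$ and its iterated logarithms.

By o-minimality there is a definable function $N_1$ such that, for all $N'>N_1(x)$, the construction is valid at $(x,N')$ and this point lies in one fixed member of $\mathcal P$. Together with the inequations $a(x)\ne0$, this is a definable condition on $x$. By saturation, finitely many conditions of this kind cover $\mathbb R^m$.

Let $U$ be the union of the open cells in a cell decomposition compatible with these conditions. We choose the decomposition so that on open cells the functions $N_1$ are continuous and the functions $a$ are Denjoy functions. Let $B$ be a ball with closure in one of these cells, and take $N_0$ large. Each $a(x)h(N)$ is then regular, by Lemma 2.2(b) and (c). So the inclusion of $B\times[N_0,\infty)$ into $W_0$ is the required chart.

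**Case $d>0$.** Write points of $W_d$ as $(b,t_d)$ with $b\in W_{d-1}$. Consider such a point with coordinates in $\mathcal M$, and let $K$ be the model generated by $b$. Note that $N\in K$.

If $t_d\in K$, the point lies on the graph of a definable function of $b$. Otherwise Proposition 3.4(1) gives an element $\sigma=\sigma(b,t_d)$ and a construction of the $g_i(b,t_d)$. We write its initial elements from $K$ as functions of $b$ alone. Since $\sigma\notin K$, the function $\sigma(b,\cdot)$ is continuous and strictly monotone near $t_d$. So the point lies in a definable subset of a member of $\mathcal P$, on which

- the construction is valid, and its initial elements from $K$ are bounded by a fixed power of $N$;
- $\sigma$ is continuous and strictly monotone in $t_d$ near each point;
- $|\sigma|\le C$ in case (i), and $1<\sigma\le N^k$ in case (ii).

By saturation, finitely many such sets and graphs cover $W_d$. Take a cell decomposition of $W_d$ compatible with them. Each band lies in a set of the first kind; fix one for it. The corresponding $\sigma$ maps the fiber of the band over $b$ homeomorphically onto an interval $(a_1(b),a_2(b))$. Refine the induced partition of $W_{d-1}$ so that the direction of monotonicity is constant over each member.

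To each band we attach finitely many functions of $b$. They are the initial elements from $K$, together with $a_1$ and $a_2$ in case (i), or with the four functions in the hypothesis of Lemma 2.3(ii) in case (ii). Extend them by $0$ outside the base of the band. All are bounded by a power of $N$. Apply the inductive hypothesis to these functions and to the partition of $W_{d-1}$.

For each resulting chart $\Psi'$ and each band lying over its image, define $\psi_d$ by
$$\sigma\big(\Psi'(x,N,\tau'),\,\psi_d\big)=y .$$
Here $y$ is given by part (i) or (ii) of Lemma 2.3, according to the case, applied to $a_1\circ\Psi'$ and $a_2\circ\Psi'$. We take $\tau=\tau_d$ if $\sigma$ increases, and $\tau=1-\tau_d$ if it decreases.

The maps $\Psi:=(\Psi',\psi_d)$ are charts satisfying (1) and (2). By Lemma 2.3, the function $\sigma\circ\Psi$ is regular, and in case (ii) so is $(\sigma/\ell)\circ\Psi$. The observation at the start of the proof now gives (3). $\square$

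## 5. Integration

**5.1. Proposition.** *Let $A\subseteq\mathbb R^m\times I^d$ be definable, with $d\ge1$. Then $V(x):=\operatorname{vol}(A_x)$ is a Denjoy function on a definable dense open subset of $\mathbb R^m$.*

*Proof.* Apply Theorem 4.2 to the functions $t_1,\dots,t_d$, and to the partition of $W_d$ according to whether $(x,t)\in A$. Near a point of $U$ and for every $N\ge N_0$, the number $V(x)$ is the sum of the volumes over $(x,N)$ of the images of certain charts. We verify the hypothesis of Lemma 1.4 on a smaller ball, by approximating each summand.

Fix a chart, a large $N$ and a center $x_0$. The constants below do not depend on $N$ or $x_0$. Every function $\psi_i(\cdot,N,\tau)$ has a bounded approximant of oscillation at most $C/\ell$ on $\Delta(x_0,c/\ell)$. By Cauchy's inequalities, this approximant is $C$-Lipschitz on $\Delta':=\Delta(x_0,c/(2\ell))$. Put
$$\delta:=\frac1{2d(m+1)+2},\qquad\epsilon:=e^{-\delta N}.$$
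For real $x,x'\in\Delta'$ with $|x-x'|\le\epsilon$, and for all $\tau$, we then have
$$(5.1)\qquad|\psi_i(x,N,\tau)-\psi_i(x',N,\tau)|\le C\epsilon .$$

Choose an $\epsilon$-net of $\Delta'\cap\mathbb R^m$ with at most $C\epsilon^{-m}$ points. Let $\tau_1,\dots,\tau_{i-1}$ be given. For each point of the net, choose at most $C/\epsilon$ values of $\tau_i$ whose images under $\psi_i$ are $\epsilon$-dense in the range of $\psi_i$. List all the chosen values in increasing order as $\tau_i^1<\dots<\tau_i^q$, so that $q\le C\epsilon^{-m-1}$. By (5.1), their images are $C\epsilon$-dense in the range of $\psi_i$ for *every* real $x\in\Delta'$.

Let $R\subseteq I^d$ be the image of the chart over $(x,N)$. Let $V_i(\tau_1,\dots,\tau_i)$ be the $(d-i)$-dimensional volume of the fiber of $R$ over $(\psi_1,\dots,\psi_i)$. Thus $V_0=\operatorname{vol}(R)$ and $V_d=1$. By o-minimality, lines parallel to the axes meet $R$ in a uniformly bounded number of components. So the volume of the fiber of $R$ over $(t_1,\dots,t_i)$ has total variation at most $C$ as a function of $t_i$. Suppressing $x,N,\tau_1,\dots,\tau_{i-1}$, we get
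$$\Big|V_{i-1}-\sum_{j<q}V_i(\tau_i^j)\,\big(\psi_i(\tau_i^{j+1})-\psi_i(\tau_i^j)\big)\Big|\le C\epsilon .$$

The weights in this sum are positive and add up to at most $1$. Using the estimate for $i=1,\dots,d$ in turn, we approximate $\operatorname{vol}(R)$ within $C\epsilon$ by a sum of at most $C\epsilon^{-d(m+1)}\le Ce^{N/2}$ terms. Each term is a product of $d$ differences of functions $\psi_i(x,N,\tau)$, and the nodes $\tau$ do not depend on $x$.

Replace these functions by their approximants. The result is holomorphic on $\Delta'$ and bounded there by $Ce^{N/2}$. At real points it differs from $\operatorname{vol}(R)$ by at most
$$C\epsilon+Ce^{N/2}N^ke^{-N}\le Ce^{-\delta N}.$$
So Lemma 1.4 applies. $\square$

*Proof of Theorem A.* Lemma 3.5, saturation and cell decomposition give the following statement. For every definable function $a\ge0$ on $\mathbb R^{n+1}$ there is a cell decomposition such that, on each band, either $a=0$ or there is a definable $T$, of class $C^1$ in the last variable $s$, with
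$$1/C\le\frac{a}{\partial T/\partial s}\le C .$$

Assume first that $f\ge0$. By downward induction on $e=d,\dots,0$, we find a definable set $X_e$, outside which $F=+\infty$ and on which $F(x)$ is a finite sum of integrals
$$\int_{\mathbb R^e\times I^{d-e}}a(x,t_1,\dots,t_e)\,u(x,t)\,dt .$$
Here $a\ge0$ and $u$ are definable, and $u$ lies between two positive constants. For $e=d$ there is nothing to do.

To pass from $e$ to $e-1$, apply the statement above to $a$, with $s=t_e$. Only the bands on which $a\ne0$ contribute to the integral. For such a band, let $a'(x,t_1,\dots,t_{e-1})$ be the length of the image of its fiber under $T$, and put $a':=0$ outside its base. The set of $x$ for which $a'(x,\cdot)=+\infty$ on a set of positive measure is definable, and $F=+\infty$ there. Remove this set from $X_e$, and replace the remaining infinite values of $a'$ by $0$. Where $a'>0$, the substitution $s':=(T-\inf_sT)/a'$ turns $a\,ds$ into
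$$a'\cdot\frac a{\partial T/\partial s}\,ds',\qquad s'\in I .$$
By Tonelli's theorem, this completes the inductive step.

For $e=0$ all the integrals are finite, so $X=X_0$ is definable. Each $\int_{I^d}u\,dt$ is a constant multiple of the volume of a fiber of a definable subset of $\mathbb R^m\times I^{d+1}$. For general $f$, treat the positive and negative parts separately. We find that $X$ is definable, and that on $X$
$$F=\sum_ia_iV_i,$$
with finitely many definable functions $a_i$ and volume functions $V_i$ as in Proposition 5.1.

There is a definable dense open set $U$ on which all the $a_i$ and $V_i$ are Denjoy functions. Take a cell decomposition compatible with $U$ and $X$. Then $F$ is a Denjoy function on each open cell in $X$. On the other cells, use their coordinate projections as parameters and apply induction on $m$.

Finally, a compact subset of an open cell is covered by finitely many compact boxes contained in the cell. The restriction of a Denjoy function to such a box is definable in $\mathbb R_{\mathcal D}$. $\square$

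## 6. A Nowhere Analytic Integral

*Proof of Theorem B.* The substitution $t=e^{-u}$ gives
$$G(\alpha,r)=\int_0^\infty\frac{e^{-u}\,du}{1-r\exp(-u^\alpha)}=\sum_{n\ge0}T_n(\alpha)\,r^n,\qquad T_n(\alpha):=\int_0^\infty e^{-u-nu^\alpha}\,du .$$
Fix $a$, and put $c_j(r):=\partial_\alpha^jG(a,r)/j!$.

For complex $\alpha$ with $|\alpha-a|\le a/(2+2\log^+u)$ we have $|\exp(-u^\alpha)|\le e$. Indeed, $|u^\alpha|\le1$ if $u\le1$, and $\operatorname{Re}u^\alpha\ge0$ if $u\ge1$. Apply Cauchy's inequalities under the integral sign, and then (1.1). This shows that $c_j$ is holomorphic on the disc $|r|<1/4$, and that $|c_j|\le(C\log j)^j$ there for $j\ge2$.

Suppose that the limit superior in the theorem is $0$. By the two-constants theorem, applied in the complement of $J$ in this disc, there is a sequence $\epsilon_j\to0$ such that $|c_j(r)|\le(\epsilon_j\log j)^j$ for $|r|\le1/8$ and $j\ge2$. Hence
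$$(6.1)\qquad|T_n^{(j)}(a)|/j!\le8^n(\epsilon_j\log j)^j\qquad(j\ge2).$$
For $j=0,1$ the left side is at most $C8^n$.

The function $T_n$ is holomorphic for $0<\operatorname{Re}\alpha<1$. Fix $0<\eta<\min\{a,1-a\}$ and put $p:=1/(1-a-\eta)$. Estimating the integrand by its absolute value gives $|T_n(\alpha)|\le\exp(Cn^p)$ for $|\alpha-a|\le\eta$ and $n\ge1$.

Now let $|\alpha-a|\le C_1/\log n$, where $C_1$ is any fixed constant and $n$ is large. In the Taylor series of $T_n$ at $a$, estimate the terms with $j\le n^{p+1}$ by (6.1). Estimate the others by Cauchy's inequalities on the disc of radius $\eta$. We obtain
$$(6.2)\qquad|T_n(\alpha)|\le C8^n+8^n\sum_{j\ge2}\big((p+1)C_1\epsilon_j\big)^j+e^{Cn^p}\sum_{j>n^{p+1}}2^{-j}\le C8^n .$$

We contradict this by a saddle point computation. For large $n$, the intermediate value theorem gives $\alpha_n=a+i\beta_n$, with $0<\beta_n\le C_1/\log n$ for a suitable $C_1$, such that
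$$\beta_n\log u_n+\arg\alpha_n=\pi,\qquad\text{where }u_n:=(n|\alpha_n|)^{1/(1-a)} .$$
These equations say that $n\alpha_nu_n^{\alpha_n-1}=-1$. Substituting $u=u_ns$, we get
$$T_n(\alpha_n)=u_n\int_0^\infty\exp\big(u_n\phi_{\alpha_n}(s)\big)\,ds,\qquad\phi_\alpha(s):=s^\alpha/\alpha-s .$$

For every $\alpha$ we have $\phi_\alpha'(1)=0$ and $\phi_\alpha''(1)=\alpha-1$. The real function $\phi_a$ attains its maximum only at $s=1$. As $n\to\infty$, the functions $\phi_{\alpha_n}$ converge to $\phi_a$ uniformly on compact subsets of $[0,\infty)$, and with all derivatives near $1$. Also $\operatorname{Re}\phi_{\alpha_n}(s)\le-s/2$ for large $s$, uniformly in $n$. Laplace's method therefore yields
$$T_n(\alpha_n)\sim\sqrt{\frac{2\pi u_n}{1-a}}\ \exp\big(u_n(1/\alpha_n-1)\big).$$
Since $\operatorname{Re}(1/\alpha_n-1)\to1/a-1>0$ and $u_n/n\to\infty$, this contradicts (6.2). $\square$

*Proof of the Corollary.* In a structure with analytic cell decomposition, a definable function on a nonempty open set is analytic somewhere. So such a structure defines no restriction of $G$ to a nonempty open set. Analytic cell decomposition passes to the Pfaffian closure, by a theorem of Lion and Speissegger [13]. Finally, a structure closed under parametric integration defines $\log$, hence $\exp$, and hence $G$. $\square$
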